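# A sharp speed limit for electron entanglement induced by quantum light

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how quickly light in an arbitrary quantum state can entangle $N$ noninteracting electrons. The limit is set by the time-integrated collective coupling $\eta$ and is independent of the photon number and statistics. For $\eta<\pi/2$, we prove that the electron density matrix is a positive average of states labeled by the outgoing field. The mean number of electrons that deviate from the corresponding mean-field product state is bounded independently of $N$. At large $N$, the quantum Fisher information then exceeds its separable limit by at most a factor $\sec^2\eta$. Squeezed light attains this factor in the Tavis–Cummings model, where $\eta=g\sqrt N\,t$. The threshold $\pi/2$ is exact: just above it, cat-state light creates a macroscopic electronic cat state. The Sudarshan–Glauber external-field approximation cannot describe this process, because it already gives negative probabilities for $\eta>1$.

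---

*Introduction*—Intense cat states and bright squeezed vacuum have brought nonclassical light into strong-field physics [1,2]. Such light carries macroscopic quantum coherence, and one would like to transfer this coherence to matter. A stronger classical field excites electrons faster, so a brighter quantum field might be expected to entangle them faster.

Imai, Ono, and Tsuji [3] described quantum-light driving by an external-field approximation (XFA), which averages electron trajectories over the Sudarshan–Glauber function and neglects back-action. They tested it numerically for two electrons and found entanglement of second order in the coupling. They left open how large the entanglement can become, whether the XFA describes it, and whether positivity survives outside the weak-excitation regime. Other treatments use positive phase-space weights [4,5], a state-vector XFA [6,7], dissipative trajectories [8], a prescribed quantum source [9], or sampling with back-action [10]. For particular input states, squeezing transfer is well understood [11,12], cat-state transfer has been simulated [6], and fast squeezing protocols exist [13]. General speed limits on the quantum Fisher information (QFI) are known for directly interacting spins [14,15]. To our knowledge, none of these results answers the following question: what is the largest entanglement that *any* state of light can leave in matter after a given time?

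In this work, we answer this question for the QFI. We keep the back-action and label each trajectory by its outgoing field. This gives a positive description with rigorous bounds for every $N$ and every state of light, up to $\eta=\pi/2$. From it we derive the speed limit, show that its constant and threshold are optimal, and locate the breakdown of the XFA. The technical estimates are proved in the Supplemental Material (Secs. S1–S5).

*Formalism*—Consider $N$ distinguishable electronic subsystems ("electrons") with finite-dimensional Hilbert spaces, coupled to a photon mode $a$. In the interaction picture of the free photons, with $\hbar=1$,

$$H(t)=\sum_{j=1}^N\big[h_j(t)+aL_j^\dagger(t)+a^\dagger L_j(t)\big].\tag{1}$$

The operators $h_j=h_j^\dagger$ and $L_j$ act on electron $j$ and are arbitrary piecewise continuous functions of time. Detunings, unequal couplings, counter-rotating terms, and classical control pulses are all included. The electrons start in a pure product state with projectors $p_j(0)$. The photons start in any state, which we purify with a spectator system if necessary.

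For Hermitian $Y$, let $w(Y)=\min_{\lambda\in\mathbb R}\|Y-\lambda\|$ be half its spectral width. For an additive observable $O=\sum_jO_j$, let $\|O\|_w^2=\sum_jw(O_j)^2$. With $X_j(\zeta)=\zeta L_j^\dagger+\bar\zeta L_j$, define

$$\kappa(t)=\max_{|\zeta|=1}\|X(\zeta)\|_w,\qquad \eta(t)=\int_0^t\kappa(\tau)\,d\tau.\tag{2}$$

Let $\epsilon\le1$ be a constant such that $w(X_j(\zeta))\le\epsilon\kappa|\zeta|$ for all $j$ and all times. For identical electrons, $\epsilon=N^{-1/2}$. The Dicke model of Ref. [3], extended to $N$ electrons, has $\kappa=2g\sqrt N$, where $g=\gamma\omega\mu/2$ in the notation used there. Its rotating-wave form has $\kappa=g\sqrt N$. Below, $C(\eta)$ denotes finite nondecreasing functions on $[0,\pi/2)$ that depend on nothing else.

We expand the exact state in photon coherent states, $\Psi(z,t)=\pi^{-1/2}\langle z|\Psi(t)\rangle$. Then

$$\rho_{\rm e}(t)=\int d^2z\,Q(z,t)\,\rho_z(t),\qquad Q(z,t)=\|\Psi(z,t)\|^2.\tag{3}$$

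Here $Q$ is the Husimi function of the outgoing light, and $\rho_z$ is the electron state conditioned on the heterodyne outcome $z$. We compare $\rho_z$ with the solution of the mean-field equations

$$i\dot z=\ell\equiv\sum_j{\rm tr}(L_jp_j),\qquad i\dot p_j=[H_j(z),p_j],\qquad z(0)=\alpha,\tag{4}$$

where $H_j(z)=h_j+X_j(z)$.

For $\eta<\pi/2$, exactly one trajectory arrives at each $z$ (Sec. S1). The projectors therefore become functions $p_j(z,t)$ of the *outgoing* field. They satisfy

$$\|\nabla_\zeta p\|_*\le|\zeta|\tan\eta.\tag{5}$$

Here $\|\delta p\|_*^2=\frac14\sum_j\|\delta p_j\|_1^2$ and $\nabla_\zeta=\zeta\partial+\bar\zeta\bar\partial$, with $\partial=\partial/\partial z$.

The quantum dynamics is tied to these trajectories by an exact identity. Let $Z(z,t)$ be an electron operator that depends on $z$, and write $\langle\Phi|Z|\Psi\rangle=\int d^2z\,\Phi(z)^\dagger Z(z)\Psi(z)$. Any two solutions of the Schrödinger equation obey (Sec. S3)

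$$\frac{d}{dt}\langle\Phi|Z|\Psi\rangle=\big\langle\Phi\big|\,\mathcal DZ-iA\,\partial Z+i(\bar\partial Z)A^\dagger\,\big|\Psi\big\rangle,\tag{6}$$

$$\mathcal DZ=\partial_tZ-i\ell\,\partial Z+i\bar\ell\,\bar\partial Z+i\sum_j[H_j(z),Z],\qquad A=\sum_jL_j-\ell.$$

The derivative $\mathcal D$ follows the mean-field flow, so $\mathcal Dp_j=0$. The remaining terms contain only the polarization fluctuation $A$. They do not contain the field amplitude, which is why our bounds hold for arbitrarily bright light.

We count the electrons outside their mean-field states with the operator $\mathcal N(z,t)=\sum_j[1-p_j(z,t)]$. This adapts Pickl's counting method [16,17] by letting the reference state depend on the measured field.

**Result I.** *For every $N$, every state of light, and $\eta<\pi/2$,*

$$\langle\mathcal N\rangle=\int d^2z\,Q\,{\rm tr}(\rho_z\mathcal N)\le
\begin{cases}\sec^4\eta-1&\text{in general,}\\[2pt] \tan^2\eta&\text{for identical two-level electrons.}\end{cases}\tag{7}$$

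"Identical" means that $h_j$, $L_j$, and $p_j(0)$ do not depend on $j$.

To prove this, set $Z=\mathcal N$ in Eq. (6), which gives $d\langle\mathcal N\rangle/dt=2\,{\rm Im}\langle A\,\partial\mathcal N\rangle$. Section S2 and Eq. (5) give

$$\|A^\dagger\Psi\|^2\le2\kappa^2\langle\mathcal N+1\rangle,\qquad \|(\partial\mathcal N)\Psi\|^2\le2\tan^2\!\eta\,\langle\mathcal N+1\rangle.$$

Hence $d\ln\langle\mathcal N+1\rangle/dt\le4\kappa\tan\eta$. For identical two-level electrons, both prefactors $2$ are absent and the rate is $2\kappa\tan\eta$. Integrating from $\langle\mathcal N\rangle=0$ yields Eq. (7).

Equation (7) counts the *total* number of deviating electrons, so it constrains the full many-body state. As a by-product, the closed and manifestly positive formula

$$\rho_{\rm MF}(t)=\int d^2\alpha\,Q(\alpha,0)\bigotimes_jp_j(t;\alpha)$$

reproduces every additive observable to within $C(\eta)\|O\|_w$ (Sec. S3). That by-product is a mean-field limit of a familiar type [18,19]. The entanglement bound requires the conditional statement (7).

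*Entanglement limit*—Let $\mathcal F[\rho,O]$ be the QFI for the generator $O$ [20], and define

$$f(t)=\sup_{O\ {\rm additive}}\frac{\mathcal F[\rho_{\rm e}(t),O]}{4\|O\|_w^2}.\tag{8}$$

Separable states have $f\le1$. For any component $J^n$ of the collective spin of two-level electrons, $\mathcal F[\rho_{\rm e},J^n]/N\le f$. This ratio witnesses multipartite entanglement [21], and it is of order $N$ for macroscopic superpositions [22].

**Result II.** *For every $N$, every state of light, and $\eta<\pi/2$,*

$$\sqrt f\le\sec\eta+\epsilon\,\eta^2\,C(\eta).\tag{9}$$

*In addition, $f\le4\sec^4\eta$ in general, and $f\le4\sec^2\eta$ for identical two-level electrons.*

A bound on the variance of $O$ could not give this result, because a bright cat state makes that variance of order $N^2$ almost at once. We use instead the purification inequality [23]

$$\mathcal F[\rho_{\rm e},O]\le4\|(O-O_{\rm p})\Psi\|^2,\tag{10}$$

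which holds for every bounded Hermitian photon operator $O_{\rm p}$. We choose

$$O_{\rm p}=\int\frac{d^2z}{\pi}\,|z\rangle\langle z|\sum_j{\rm tr}[O_jp_j(z,t)].\tag{11}$$

This is the value of $O$ inferred from the outgoing light. Fluctuations that the light has recorded then drop out of the bound. Section S4 shows that the remainder is the initial projection noise, amplified by at most $\sec\eta$, plus the correction in Eq. (9).

No state of light can therefore create macroscopic entanglement at any fixed $\eta<\pi/2$. The Wineland squeezing parameter obeys $\xi^2\ge1/f$ [12], so it cannot fall below $\cos^2\eta$ as $N\to\infty$. For two electrons, Eq. (9) gives $f\le1+O(g^2t^2)$ uniformly over all light. As measured by the QFI, the second-order growth found in Ref. [3] cannot be improved by any other state.

*Tavis–Cummings system*—To show that these limits are optimal, we take the resonant model [24]

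$$H=ig(aJ^+-a^\dagger J^-),\qquad J^\pm=\sum_j\sigma_j^\pm,\qquad\eta=g\sqrt N\,t,\tag{12}$$

with all electrons initially in $|{\downarrow}\rangle$.

The constant in Eq. (9) is attained by the known transfer of squeezing [11,12]. Fix a photon state with finitely many photons. The excitation number is conserved, so the dynamics stays in a space whose dimension is independent of $N$. On that space, $J^-/\sqrt N$ converges to a boson operator $b$, which evolves into $b\cos\eta+a\sin\eta$. The inequality $\mathcal F[\rho_{\rm e},J^y]\ge\langle J^z\rangle^2/{\rm Var}J^x$ [12] then gives

$$\liminf_{N\to\infty}\frac{\mathcal F[\rho_{\rm e},J^y]}{N}\ge\frac1{\cos^2\eta+\sin^2\!\eta\;{\rm Var}(a+a^\dagger)}.$$

Truncated squeezed vacua make the initial variance of $a+a^\dagger$ arbitrarily small. Combining this with Result II, we obtain

$$\boxed{\ \lim_{N\to\infty}\ \sup_{\rm light}f=\sec^2\!\big(g\sqrt N\,t\big)\quad\text{at fixed }g\sqrt N\,t<\pi/2.\ }\tag{13}$$

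The supremum includes states with $N$ or more photons, for which the bosonic approximation fails. These states offer no advantage.

Next, we irradiate the electrons with the even cat state $\propto|\alpha_0\rangle+|{-\alpha_0}\rangle$, where $\alpha_0=k\sqrt N$ and $0<k<1$. Let $K(k)=\frac\pi2(1+\frac{k^2}4+\cdots)$ be the complete elliptic integral of modulus $k$. Define the normalized electronic cat state

$$|\Xi\rangle\propto\psi_+^{\otimes N}+\psi_-^{\otimes N},\qquad\psi_\pm=\sqrt{1-k^2}\,|{\downarrow}\rangle\pm k|{\uparrow}\rangle.$$

**Result III.** *At $\eta=K(k)$, for every $N$,*

$$\langle\Xi|\rho_{\rm e}|\Xi\rangle\ge1-2\delta,\qquad\delta=\frac{k}{1+k}\Big[e^{2k(1+k)K(k)}-1\Big]=\pi k^2+O(k^3).\tag{14}$$

*For $k\le1/5$, one has $\delta<1/4$ and*

$$\liminf_{N\to\infty}\frac{\sqrt{\mathcal F[\rho_{\rm e},J^x]}}{N}\ge2k\sqrt{1-k^2}\,\Big[1-\frac4\pi\arcsin\sqrt{2\delta}\Big]>0.\tag{15}$$

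The proof is in Sec. S5. At $\eta=K(k)$, both branches of the cat state have been absorbed, and the light holds almost no record of which branch occurred. This accounts for the short-lived cat state seen numerically in Ref. [6].

Since $K(k)\to\pi/2$ as $k\to0$, Results II and III show that the threshold time for macroscopic entanglement, optimized over all states of light, is exactly

$$t_*=\frac{\pi}{2g\sqrt N}.\tag{16}$$

*Comparison with the external-field approximation*—We now apply the XFA of Ref. [3] to the same cat state, with $x=g\alpha_0t$. The two classical trajectories rotate each spin by the angles $\pm2x$. The two interference trajectories have weight $e^{-2\alpha_0^2}$ and Hamiltonians $\pm ig\alpha_0\sigma^x$. They leave each electron in the operator $e^{\pm x\sigma^x}|{\downarrow}\rangle\langle{\downarrow}|e^{\mp x\sigma^x}$.

The single-electron parity $-\sigma^z$ has the value $\cos2x$ on the classical trajectories and $\cosh2x$ on the interference trajectories. The XFA probability of an odd number of excitations is therefore

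$$P_{\rm odd}=\frac{1-\cos^N\!2x+e^{-2\alpha_0^2}\,(1-\cosh^N\!2x)}{2(1+e^{-2\alpha_0^2})}.\tag{17}$$

At fixed $\alpha_0>0$ and $\eta$, its large-$N$ limit is

$$\frac{(1-e^{-2\alpha_0^2\eta^2})\,(1-e^{-2\alpha_0^2(1-\eta^2)})}{2(1+e^{-2\alpha_0^2})},\tag{18}$$

which is negative precisely when $\eta>1$.

In the setting of Eq. (15), $x=k\eta$, and

$$\ln\cosh2x\ge\frac{\pi^2k^2}2-\frac{\pi^4k^4}{12}>2k^2.$$

Hence $P_{\rm odd}\to-\infty$ as $N\to\infty$. The state-vector XFA [6] remains positive, but in this setting it differs from a separable mixture only by terms of order $e^{-2k^2N}$. Neither version describes the macroscopic entanglement of Result III, which requires depletion of the light.

*Outlook*—The limit (16) concerns electrons whose light is discarded. Parity or homodyne heralding can act sooner [6,7], because it erases the record that enters Eq. (11).

Several questions remain. Results I and II hold with counter-rotating terms, but we have shown optimality only for the model (12). We have not optimized $C(\eta)$, and we do not determine the optimal QFI or negativity at fixed small $N$. For a few electrons in weak light, the XFA remains the more accurate formula for observables. It would also be useful to extend the speed limit to interacting electrons and to a continuum of modes.

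---

# Supplemental Material

## S1. Mean-field trajectories

For Hermitian $O_j$ and traceless Hermitian $\delta p_j$, the Hölder and Cauchy–Schwarz inequalities give

$$\Big|\sum_j{\rm tr}(O_j\delta p_j)\Big|\le2\|O\|_w\|\delta p\|_*.\tag{S.1}$$

For a rank-one projector $p$ and Hermitian $Y$, we also have $\|[Y,p]\|_1=2\sqrt{{\rm Var}_pY}\le2w(Y)$.

Since $\ell$ is bounded on finite time intervals, Eq. (4) has global solutions that are smooth in $\alpha$. A variation $\delta\alpha\neq0$ obeys

$$i\,\delta\dot z=\sum_j{\rm tr}(L_j\delta p_j),\qquad i\,\delta\dot p_j=[H_j,\delta p_j]+[X_j(\delta z),p_j].$$

Put $u=|\delta z|$ and $v=\|\delta p\|_*$. Applying Eq. (S.1) to $X(\zeta)$ and maximizing over $|\zeta|=1$ gives $|\dot u|\le\kappa v$. The term $[H_j,\delta p_j]$ generates a unitary rotation, which preserves the trace norm, so $|\dot v|\le\kappa u$.

The vector $(u,v)$ never vanishes, because the equations are linear. Its polar angle starts at zero and has derivative

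$$\frac{u\dot v-v\dot u}{u^2+v^2}\le\kappa$$

almost everywhere. For $\eta<\pi/2$, it follows that

$$v\le u\tan\eta,\qquad u\ge|\delta\alpha|\cos\eta,\qquad u+v\le e^\eta|\delta\alpha|.\tag{S.2}$$

The second inequality comes from integrating $\dot u\ge-\kappa u\tan\eta$.

The map $\alpha\mapsto z(t)$ is thus a local diffeomorphism. It is proper because $z(t)-\alpha$ is bounded. A proper local diffeomorphism of the plane is a global diffeomorphism, so $p_j(z,t)$ is well defined. The first inequality in Eq. (S.2) is Eq. (5).

We also need second derivatives. The second variation $(\delta^2z,\delta^2p)$ vanishes initially. It obeys the same linear equations, with the additional source

$$[X_j(\delta_1z),\delta_2p_j]+[X_j(\delta_2z),\delta_1p_j].$$

Since $\|[Y,\delta p_j]\|_1\le2w(Y)\|\delta p_j\|_1$, the $*$-norm of this source is at most $4\epsilon\kappa e^{2\eta}|\delta_1\alpha||\delta_2\alpha|$. Gronwall's inequality gives

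$$|\delta^2z|+\|\delta^2p\|_*\le\epsilon\,C(\eta)|\delta_1\alpha||\delta_2\alpha|.$$

The chain rule reads $\nabla_{\delta_1z}\nabla_{\delta_2z}p=\delta^2p-\nabla_{\delta^2z}p$. Together with Eq. (S.2), it yields

$$\|\nabla_\zeta\nabla_{\zeta'}p\|_*\le\epsilon\,C(\eta)|\zeta||\zeta'|.\tag{S.3}$$

## S2. Sums of centered operators

Fix $z$ and $t$, and write $q_j=1-p_j$ and $M=\mathcal N+1$. Call a Hermitian operator $Y_j$ *centered* if ${\rm tr}(p_jY_j)=0$.

**Lemma.**

(a) If the $Y_j$ are centered, then $(\sum_jY_j)^2\le4\|Y\|_w^2M$.

(b) Let the $Y_j(\zeta)$ be centered and real-linear in $\zeta\in\mathbb C$, with $\|Y(\zeta)\|_w\le y|\zeta|$. Write $\sum_jY_j(\zeta)=\zeta B^\dagger+\bar\zeta B$. Then $B^\dagger B\le2y^2M$ and $BB^\dagger\le2y^2M$.

(c) If the electrons have two levels and $p_j$ and $Y_j$ are independent of $j$, the factor $2$ in (b) can be dropped.

(d) In the setting of (b), $\|M^{1/2}B\chi\|\le6y\|M\chi\|$ for every vector $\chi$. The same holds for $B^\dagger$.

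*Proof.* Write $Y_j=E_j+E_j^\dagger$ with $E_j=p_jY_jq_j+\frac12q_jY_jq_j$. We first show that

$$E_j^\dagger E_j\le w(Y_j)^2q_j.\tag{S.4}$$

Drop the index $j$. Write $Y=Y'-\lambda$, where $\|Y'\|=w(Y)\equiv w$ and $\lambda={\rm tr}(pY')$. Then

$$E^\dagger E=qY'pY'q+\tfrac14(qY'q-\lambda q)^2\le\tfrac12qY'^2q+\tfrac12\big(qY'pY'q+\lambda^2q\big).$$

Here $qY'^2q\le w^2q$ and $qY'pY'q\le({\rm Var}_pY')\,q\le(w^2-\lambda^2)q$. This proves Eq. (S.4).

For any operators $D_j$ on distinct electrons and any unit vector $\chi$,

$$\Big\|\sum_jD_j^\dagger\chi\Big\|^2=\Big\|\sum_jD_j\chi\Big\|^2+\sum_j\langle[D_j,D_j^\dagger]\rangle\le\Big\|\sum_jD_j\chi\Big\|^2+\sum_j\|D_j\|^2.\tag{S.5}$$

(a) Equation (S.4) and Cauchy–Schwarz give $\|\sum_jE_j\chi\|\le\|Y\|_w\langle\mathcal N\rangle^{1/2}$. Equation (S.5) then gives $\|\sum_jE_j^\dagger\chi\|\le\|Y\|_w\langle M\rangle^{1/2}$. Adding the two proves (a).

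(b) Write $E_j(\zeta)=\zeta U_j+\bar\zeta V_j$. With $U=\sum_jU_j$ and $V=\sum_jV_j$, we have $B=V+U^\dagger$. Averaging Eq. (S.4) over $|\zeta|=1$ gives

$$U_j^\dagger U_j+V_j^\dagger V_j\le\bar w_j^2q_j,\qquad\sum_j\bar w_j^2\le y^2,$$

where $\bar w_j^2$ is the average of $w(Y_j(\zeta))^2$. Cauchy–Schwarz with weights $\bar w_j$ gives $\|U\chi\|^2+\|V\chi\|^2\le y^2\langle\mathcal N\rangle$. By Eq. (S.5),

$$\|B\chi\|^2\le2\|V\chi\|^2+2\|U^\dagger\chi\|^2\le2y^2\langle M\rangle.$$

Exchanging $U$ and $V$ gives the bound for $B^\dagger$.

(c) Let $\mathbf m$ be the common Bloch vector, $\mathbf S=\sum_j\boldsymbol\sigma_j$, and $\boldsymbol\Delta=\mathbf S-N\mathbf m$. Since $\mathbf S^2\le N(N+2)$ and $\mathbf m\cdot\mathbf S=N-2\mathcal N$,

$$\boldsymbol\Delta^2\le2N+4N\mathcal N.$$

We have $B=\frac12(\mathbf r_1+i\mathbf r_2)\cdot\boldsymbol\Delta$, where the real $3\times2$ matrix $(\mathbf r_1,\mathbf r_2)$ has operator norm at most $y/\sqrt N$. Therefore

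$$4B^\dagger B=(\mathbf r_1\cdot\boldsymbol\Delta)^2+(\mathbf r_2\cdot\boldsymbol\Delta)^2-2(\mathbf r_1\times\mathbf r_2)\cdot\mathbf S\le\frac{y^2}N\boldsymbol\Delta^2+2y^2\le4y^2M.$$

For $BB^\dagger$, only the sign of the cross product changes.

(d) Decompose $B=B_{-1}+B_0+B_1$, where $B_n$ changes $\mathcal N$ by $n$. Each $B_n$ is a Fourier coefficient of $e^{i\phi\mathcal N}Be^{-i\phi\mathcal N}$, so (b) gives $\|B_nM^{-1/2}\|\le\sqrt2\,y$. Now use $M^{1/2}B_n=B_n(M+n)^{1/2}$ and $M+n\le2M$, and sum the three terms. ∎

The lemma applies to $B=A$ with $y=\kappa$, by centering $X_j(\zeta)$. It also applies to $B^\dagger=\partial\mathcal N$ with $y=\tan\eta$. Indeed, $\nabla_\zeta p_j$ is centered, and its nonzero eigenvalues form a pair of opposite sign, so $w(\nabla_\zeta p_j)=\frac12\|\nabla_\zeta p_j\|_1$. We use these inequalities at each $z$ and then integrate over $z$.

## S3. Exact equation of motion

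It suffices to treat solutions that contain finitely many photons at one instant. The coupling is linear in $a$ with bounded $L_j$, so all photon-number moments remain finite. Thus $\Psi(z,t)$ is smooth and rapidly decreasing in $z$, which justifies the integrations by parts below. The final estimates involve only bounded operators and extend to all states by continuity.

On $L^2(\mathbb C)$, define $c=\partial+\bar z/2$, whose adjoint is $c^\dagger=-\bar\partial+z/2$. Physical wave functions satisfy

$$c\Psi=0,\qquad(a^\dagger\Psi)(z)=\bar z\Psi(z),\qquad(a\Psi)(z)=(z-c^\dagger)\Psi(z).$$

With $L=\sum_jL_j$, the Schrödinger equation becomes

$$i\partial_t\Psi=\Big[\sum_jH_j(z)-L^\dagger c^\dagger\Big]\Psi.$$

We have $cZ\Psi=(\partial Z)\Psi$ and $cZ^\dagger\Phi=(\bar\partial Z)^\dagger\Phi$. Hence

$$\frac d{dt}\langle\Phi|Z|\Psi\rangle=\Big\langle\Phi\Big|\,\partial_tZ+i\sum_j[H_j,Z]-iL\,\partial Z+i(\bar\partial Z)L^\dagger\,\Big|\Psi\Big\rangle.$$

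Substituting $L=A+\ell$ gives Eq. (6).

*Second moment.* Take $Z=M^2$ and put $B^\dagger=\partial\mathcal N$. Then $\mathcal DZ=0$ and $\partial Z=MB^\dagger+B^\dagger M$. Parts (b) and (d) of the lemma give

$$\frac{d\langle M^2\rangle}{dt}\le2\|M^{1/2}A^\dagger\Psi\|\,\|M^{1/2}B^\dagger\Psi\|+2\|BA^\dagger\Psi\|\,\|M\Psi\|\le90\,\kappa\tan\eta\,\langle M^2\rangle.$$

Consequently,

$$\|M\Psi\|\le\sec^{45}\eta.\tag{S.6}$$

*Closed mean-field formula.* Fix $t$. Let $o(z,\tau)$ be the value of $\sum_j{\rm tr}(O_jp_j)$ at time $t$ on the trajectory through $(z,\tau)$. Then $\mathcal Do=0$, and Eqs. (S.1) and (S.2) give $|\partial o|\le C(\eta)\|O\|_w$. By Eq. (6), lemma (b), and Result I,

$$\Big|\frac{d\langle o\rangle}{d\tau}\Big|\le\kappa\,C(\eta)\|O\|_w.$$

At $\tau=0$, $\langle o\rangle={\rm tr}(O\rho_{\rm MF})$. At $\tau=t$, lemma (a) gives $|\langle O-o\rangle|\le2\|O\|_w\sec^2\eta$. This proves the accuracy stated in the main text.

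## S4. Bound on the quantum Fisher information

Let $\Pi$ be the orthogonal projector onto the physical wave functions. Define

$$Z_O(z)=\sum_j\big[O_j-{\rm tr}(O_jp_j(z,t))\big].$$

Equation (11) gives $(O-O_{\rm p})\Psi=\Pi Z_O\Psi$, so Eq. (10) becomes

$$\sqrt{\mathcal F[\rho_{\rm e},O]}\le2\|\Pi Z_O\Psi(t)\|.\tag{S.7}$$

Dropping $\Pi$ and applying lemma (a) yields $f\le4\langle M\rangle$. With Result I, this proves the two explicit bounds in Result II.

To obtain Eq. (9), we propagate the observable backward along each trajectory. For $0\le\tau\le t$, define Hermitian single-electron operators $W_j(z,\tau)$ by the linear equations

$$\mathcal DW_j=X_j(i\bar s),\qquad s=\sum_l{\rm tr}(W_l\,\partial p_l),\qquad W_j(z,t)=O_j.\tag{S.8}$$

Since $\sum_l{\rm tr}(W_l\nabla_\zeta p_l)=2\,{\rm Re}(\zeta s)$, Eqs. (5) and (S.1) give $|s|\le\|W\|_w\tan\eta(\tau)$. The commutator in $\mathcal D$ preserves $w$. Along a trajectory we therefore have

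$$\Big|\frac{d\|W\|_w}{d\tau}\Big|\le\kappa\tan\eta(\tau)\,\|W\|_w.$$

Integration gives

$$\|W(z,\tau)\|_w\le\|O\|_w\sec\eta(t).\tag{S.9}$$

Next, vary Eq. (S.8) with respect to $\alpha$. Along the trajectory,

$$\delta\dot W_j+i[H_j,\delta W_j]=-i[X_j(\delta z),W_j]+X_j(i\,\delta\bar s),$$

$$\delta s=\sum_l{\rm tr}\big(\delta W_l\,\partial p_l+W_l\nabla_{\delta z}\partial p_l\big).$$

Use $w(i[X,W])\le2w(X)w(W)$ together with Eqs. (S.1)–(S.3) and (S.9). With $\eta=\eta(t)$, this gives

$$\Big|\frac{d\|\delta W\|_w}{d\tau}\Big|\le\kappa\tan\eta\,\|\delta W\|_w+\epsilon\kappa\,C(\eta)\|O\|_w|\delta\alpha|.$$

Since $\delta W=0$ at $\tau=t$, Gronwall's inequality and $|\delta z|\ge|\delta\alpha|\cos\eta$ yield

$$\|\nabla_\zeta W\|_w\le\Gamma|\zeta|,\qquad\Gamma=\epsilon\,\eta\,C(\eta)\|O\|_w.\tag{S.10}$$

Now put $Z=\sum_j[W_j-{\rm tr}(p_jW_j)]$, which equals $Z_O$ at $\tau=t$. Equation (S.8) and $\mathcal Dp_j=0$ give

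$$\mathcal DZ=i\bar sA^\dagger-isA.$$

Its field derivative is

$$\partial Z=G-s,\qquad G=\sum_j\big[\partial W_j-{\rm tr}(p_j\,\partial W_j)\big].$$

When these are inserted into Eq. (6), all terms containing $s$ cancel:

$$\frac d{d\tau}\langle\Phi|Z|\Psi\rangle=\langle\Phi|{-i}AG+iG^\dagger A^\dagger|\Psi\rangle.$$

By Eq. (S.10), the lemma applies to $G$ with $y=\Gamma$. For normalized $\Phi$, parts (b) and (d) bound the modulus of the right-hand side by $17\kappa\Gamma\|M\Psi\|$.

At $\tau=0$, the electrons are in the product state $\bigotimes_jp_j(0)$ for every $z$. Therefore

$$\|Z\Psi(0)\|^2=\int d^2z\,Q(z,0)\sum_j{\rm Var}_{p_j(0)}W_j(z,0)\le\|O\|_w^2\sec^2\eta.$$

Integrate over $\tau$, use Eq. (S.6), and take the supremum over normalized physical vectors $\Phi(t)$. We obtain

$$\|\Pi Z_O\Psi(t)\|\le\|O\|_w\sec\eta+17\,\eta\,\Gamma\sec^{45}\eta.$$

Equations (S.7) and (S.10) now give Eq. (9). ∎

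## S5. Transfer of a cat state

We first treat the coherent input $|\alpha_0\rangle$, with $\alpha_0=k\sqrt N$, in the model (12). The mean-field solution has real $z$ and the electron state

$$\psi=\cos\tfrac\theta2\,|{\downarrow}\rangle+\sin\tfrac\theta2\,|{\uparrow}\rangle.$$

It obeys the familiar pendulum equations [25]

$$\dot\theta=2gz,\qquad\dot z=-\tfrac12gN\sin\theta,\qquad z^2+N\sin^2\tfrac\theta2=Nk^2.$$

Thus $|\sin(\theta/2)|\le k$ at all times. At the quarter period $\eta=K(k)$, we have $z=0$ and $\psi=\psi_+$.

In this section, $\mathcal N$ and $A$ refer to this single trajectory. Let $d=a-z(t)$ and $R=d^\dagger d+\mathcal N$. The mean-field part of $H$ cancels the explicit time dependence of $R$, leaving

$$\frac{d\langle R\rangle}{dt}=i\big\langle[dA^\dagger+d^\dagger A,\,R]\big\rangle.$$

Let $\psi^\perp=-\sin\frac\theta2|{\downarrow}\rangle+\cos\frac\theta2|{\uparrow}\rangle$ and $T=\sum_j(|\psi\rangle\langle\psi^\perp|)_j$. In this basis,

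$$A=-ig\Big(\cos^2\tfrac\theta2\;T-\sin^2\tfrac\theta2\;T^\dagger-\sin\theta\;\mathcal N\Big).$$

The operators $d^\dagger T$, $d^\dagger T^\dagger$, and $d^\dagger\mathcal N$ change $R$ by $0$, $2$, and $1$, respectively. Equation (S.5) gives $TT^\dagger\le N(\mathcal N+1)$, and also $\mathcal N^2\le N\mathcal N$. Hence

$$\frac{d\langle R\rangle}{d\eta}\le4\|d\Psi\|\Big(k^2\langle\mathcal N+1\rangle^{1/2}+k\langle\mathcal N\rangle^{1/2}\Big)\le2k^2+2k(1+k)\langle R\rangle.$$

Since $\langle R\rangle=0$ initially, $\langle R\rangle\le\delta$ at $\eta=K(k)$.

At that time, $R$ has integer spectrum and its kernel is spanned by $|0\rangle\psi_+^{\otimes N}$. The exact state therefore has the form

$$\Psi_+=\lambda\,|0\rangle\psi_+^{\otimes N}+\chi,\qquad\|\chi\|^2\le\delta.$$

Let $\Pi_{\rm ev}$ project onto even total excitation number. It commutes with $H$, so the even cat input evolves into $\Pi_{\rm ev}\Psi_+/\|\Pi_{\rm ev}\Psi_+\|$, where

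$$\|\Pi_{\rm ev}\Psi_+\|^2=\tfrac12\big(1+e^{-2\alpha_0^2}\big)\ge\tfrac12.$$

Moreover, $\Pi_{\rm ev}|0\rangle\psi_+^{\otimes N}$ is proportional to $|0\rangle|\Xi\rangle$. The component of the evolved cat state orthogonal to $|0\rangle|\Xi\rangle$ thus has squared norm at most $2\delta$. This proves Eq. (14).

For Eq. (15), we use the Bures angle $\mathcal A$, which is a unitarily invariant metric and satisfies [26]

$$\mathcal A\big(\rho,\,e^{-i\phi O}\rho\,e^{i\phi O}\big)\le\tfrac12|\phi|\sqrt{\mathcal F[\rho,O]}.$$

Put $\beta=2k\sqrt{1-k^2}$ and $\phi=\pi/(N\beta)$. The matrix elements of $e^{-i\phi J^x}$ in the two branches are

$$\Big(\cos\tfrac\phi2\mp i\beta\sin\tfrac\phi2\Big)^N\longrightarrow\mp i.$$

The matrix elements between the branches are $[(1-2k^2)\cos\frac\phi2]^N\to0$. Hence $\langle\Xi|e^{-i\phi J^x}|\Xi\rangle\to0$, and the Bures angle between $\Xi$ and its rotated copy tends to $\pi/2$.

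Equation (14) gives $\mathcal A(\rho_{\rm e},\Xi)\le\arcsin\sqrt{2\delta}$. The triangle inequality then yields

$$\frac{\pi}{2N\beta}\sqrt{\mathcal F[\rho_{\rm e},J^x]}\ge\frac\pi2-2\arcsin\sqrt{2\delta}-o(1).$$

Finally, $\delta$ increases with $k$. Since $K(1/5)<1.59$, we have $\delta<0.2$ for $k\le1/5$, so the right-hand side has a positive limit. This proves Eq. (15). ∎
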